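# FORMULA INSTRUMENTS WITH HETEROGENEOUS EFFECTS: THEORY AND INFERENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct confidence sets for regressions whose instrument is a known, possibly nonlinear, function of random shocks, allowing treatment effects to be heterogeneous. Randomization inference, the standard tool in these designs, assumes constant effects. We exhibit an experiment in which it rejects the true average effect with probability one. We then show that validity is restored, up to a second-order slack, by replacing the quantiles of an imputed randomization distribution with its expected shortfall. The coverage bound holds in finite samples, for every formula and every known shock distribution. It uses no sparsity, no central limit theorem, and no consistent variance estimate. The correction is sharp: no smaller continuous function of the randomization distribution is valid in all designs. Moreover, no procedure of any kind can be valid under heterogeneous effects and always match the length of the randomization interval under constant effects. When the randomization distribution is normal, the correction replaces 1.96 by 2.34.

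## 1 Introduction

This paper concerns inference with formula instruments: instruments computed by a known rule from a vector $g$ of random shocks. With outcome $y_i$ and treatment $x_i$ for units $i=1,\dots,n$, the instrument, the estimator and its target are

$$
z_i=f_i(g),\quad u_i=z_i-E[z_i],\qquad \hat\beta=\frac{\sum_i u_iy_i}{\sum_i u_ix_i},\qquad \bar\beta=\frac{\sum_i E[u_iy_i]}{\sum_i E[u_ix_i]}. \tag{1}
$$

For example, $g$ may record which railway lines are built and $z_i$ the resulting market access of city $i$. Or $g$ may be an experimental assignment and $z_i$ an indicator that most friends of person $i$ are treated.

Borusyak and Hull (2023) showed that, under monotonicity, $\bar\beta$ is a convex average of causal effects. Their confidence intervals invert a randomization test, however, and require the effects to be constant. Inference on $\bar\beta$ for a general formula under heterogeneous effects has, to our knowledge, remained open, apart from worst-case bounds based on Chebyshev's inequality. The difficulty is that one shock can move many units. The estimator need not be asymptotically normal, and its variance need not be consistently estimable.

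We build on the approach that Adão, Kolesár and Morales (2019) developed for linear, shift-share formulas. They write the estimation error as a sum of random shocks multiplied by fixed but unknown aggregates of the residuals. Since only the shocks are resampled, dependence among the residuals needs no model. They then substitute estimated residuals into the variance of this sum and apply a central limit theorem.

The same decomposition is available for any formula. The error has the form $\phi'c$, where $\phi$ is a random vector with a known distribution and $c$ is fixed, and the data provide an unbiased estimate $\hat c$. This estimate is too noisy to recover the distribution of $\phi'c$. But a *convex* function of $\hat c$ lies above its tangent plane at $c$, so it can be too small only through the noise in one fixed direction, which averages out over units. Quantiles of $\phi'c$ are not convex in $c$. The expected shortfall, the mean of the distribution beyond a quantile, is convex and bounds the quantile. We use it as the critical value.

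Our main result is a finite-sample coverage bound in terms of a single dependence index $\Lambda\le n$. The worst-case standard deviation of $\hat\beta$ is of order $\sqrt{\Lambda/n}$. The slack that our interval needs is only slightly larger than $\Lambda/n$. We thus obtain uniformly valid, shrinking confidence sets whenever $\Lambda=o(n)$. Their length is driven by the data rather than by the worst case.

We complement this with two lower bounds. Among continuous rules that map the randomization distribution to a critical value, expected shortfall is necessary as well as sufficient. Among all procedures, some loss under constant effects is unavoidable.

Our paper is related to three literatures. The first extends randomization tests to average effects by studentizing or prepivoting (Chung and Romano, 2013; Ding, 2017; Wu and Ding, 2021; Cohen and Fogarty, 2022). These results rest on Gaussian limits, and our second lower bound shows that their conclusion cannot hold for general designs.

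The second studies inference under interference. Aronow and Samii (2017), Leung (2022), Harshaw, Sävje and Wang (2022) and Ogburn et al. (2024) use sparse or decaying dependence. Lu, Li and Liu (2024) and Park and Wager (2026a) obtain normal limits on dense networks, for Bernoulli designs and particular outcome models. Chattopadhyay and Imbens (2024) and Park and Wager (2026b) give variance estimators that are conservative in expectation, which does not by itself imply coverage. Kandiros et al. (2024) combine an operator-norm variance bound with Chebyshev's inequality. An interval of that type is the special case of ours with an empty basis.

Third, the link between expected shortfall and convex order is classical (Blackwell and Dubins, 1963; Rockafellar and Uryasev, 2000), and Meng (1994) used convex order to bound posterior predictive $p$-values. What we add is that the comparison can be made from one realization of an arbitrary design, and that it is sharp there.

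Section 2 presents the failure of randomization inference. Section 3 sets up the model and Section 4 gives the main results. Section 5 contains extensions, Section 6 the lower bounds, and Section 7 applications. Section 8 concludes. Proofs are in the Appendix.

## 2 Overrejection of randomization tests: an example

### 2.1 Setup

A star denotes evaluation at an independent copy $g^*$ of the shocks. To test a value $\beta$, the randomization test compares $T(\beta)=u'(y-\beta x)$ with the distribution of $u^{*\prime}(y-\beta x)$ given the data. It rejects if $T(\beta)$ is above the $1-\alpha$ quantile or below the $\alpha$ quantile. Throughout, $\alpha\in(0,1/2)$ is the level of each tail, so nominal coverage is $1-2\alpha$.

Let $G=\{0,1\}^m$ and $M=2^m$, and let $g$ be uniform on $G$. There is one unit for each nonzero $i\in G$, so $n=M-1$, and

$$
x_i=u_i=\chi_i(g):=(-1)^{i\cdot g},\qquad y_i=a_i+\beta_iu_i. \tag{2}
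$$

We call this the parity design. Each unit is treated with probability one half, assignments are pairwise independent, and $\bar\beta$ is the simple average of the $\beta_i$.

### 2.2 Results

**Proposition 1.** *For all large $m$ there are $a_i$ and $\beta_i$, uniformly $O(\sqrt{\log n})$, such that the randomization test rejects the true value $\bar\beta$ for every realization of $g$.*

In the construction, the randomization distribution is the true distribution of $T(\bar\beta)$ plus mean-zero noise created by the heterogeneity. The noise raises the variance, but it moves almost all of the mass to a point that $T(\bar\beta)$ never approaches. Dividing the statistic by the norm of the residuals does not change the test.

**Remark 1.** Under heterogeneous effects, randomization tests can fail completely, even when treatments are balanced and pairwise independent.

## 3 Framework

### 3.1 Environment

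Potential outcomes and treatments are fixed, and only $g$ is random. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|X\|_2=(EX^2)^{1/2}$. All variables have finite second moments.

**Assumption 1 (Design).** (i) The distribution of $g$ is known. (ii) Each unit has a known exposure $D_i=D_i(g)$. The instrument $z_i$ is a known function of $D_i$, and $x_i$ and $y_i$ are unknown functions of $D_i$. (iii) $\sum_iE[u_ix_i]\neq0$.

The shocks may be dependent; for instance, they may be a random permutation of given values. The unknown functions may differ arbitrarily across units.

To interpret $\bar\beta$, note that $2E[u_iy_i]=E[(z_i-z_i^*)(y_i-y_i^*)]$. Suppose that $x_i$ is a nondecreasing function of $z_i$ and $y_i$ is a function of $x_i$. Then $\bar\beta$ averages the slopes $(y_i-y_i^*)/(x_i-x_i^*)$ with the nonnegative weights $(z_i-z_i^*)(x_i-x_i^*)$.

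We measure dependence by the smallest number $\Lambda$ such that

$$
\operatorname{var}\Big(\sum_i\psi_i(D_i)\Big)\le\Lambda\sum_i\operatorname{var}\psi_i(D_i)\quad\text{for all functions }\psi_i. \tag{3}
$$

It depends only on the design and the exposures. Under independent cluster randomization it is the size of the largest cluster. Section 7 bounds it in other designs.

### 3.2 Expected shortfall

If $X$ has quantile function $F^{-1}$, its expected shortfall is

$$
\mathrm{ES}_\alpha(X)=\frac1\alpha\int_{1-\alpha}^1F^{-1}(p)\,dp=\max\{E[ZX]:0\le Z\le1/\alpha,\ EZ=1\}. \tag{4}
$$

By the Neyman–Pearson lemma, the maximum is attained by a $Z$ that equals $1/\alpha$ above $F^{-1}(1-\alpha)$ and zero below it. Hence $\mathrm{ES}_\alpha$ is subadditive and positively homogeneous. Every feasible $Z$ has $EZ^2\le1/\alpha$, so

$$
P(X>\mathrm{ES}_\alpha(X))\le\alpha,\qquad |\mathrm{ES}_\alpha(X)-\mathrm{ES}_\alpha(Y)|\le\|X-Y\|_2/\sqrt\alpha. \tag{5}
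$$

We write $\mathrm{ES}^*_\alpha$ for expected shortfall over $g^*$ given the data. It can be simulated to any accuracy, and we treat it as exact.

**Lemma 1.** *Let $\phi$ be a mean-zero random vector with covariance $\Gamma$, and let $c$ be fixed. There is a nonrandom $v$ with $|v|^2\le\|\Gamma\|/\alpha$ such that, for every vector $b$,*

$$
\mathrm{ES}_\alpha(\phi'b)\ge\mathrm{ES}_\alpha(\phi'c)+v'(b-c).
$$

The bound on $v$ involves neither the dimension of $\phi$ nor its distribution beyond the covariance.

## 4 Properties of shortfall confidence sets

### 4.1 Simple case with linear effects

#### Assumptions

Suppose that the treatment is the recentered formula itself, $x_i=u_i$, and that $y_i=a_i+\beta_iu_i$. The formula and the baselines $a_i$ are unrestricted. Let $\Gamma=\operatorname{cov}(u)$, $\lambda=\|\Gamma\|$, and $\Delta=\max_i\beta_i-\min_i\beta_i$.

In this subsection the target is the convex average of effects under the realized regression weights,

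$$
\tilde\beta=\sum_iu_i^2\beta_i\Big/\sum_iu_i^2,
$$

with $\tilde\beta=\beta_1$ if $u=0$. Targets that depend on the assignment also appear in Rosenbaum (2007). If $u_i=\pm1$, then $\tilde\beta=\bar\beta$.

#### Theory

Since $T(\tilde\beta)=u'a$, the error is a fixed linear combination of the instruments. Define $C_\pm(\beta)=\mathrm{ES}^*_\alpha(\pm u^{*\prime}(y-\beta u))$. For a slack $t\ge0$, let

$$
\mathrm{CS}_t=\{\beta:\ -C_-(\beta)-t\le T(\beta)\le C_+(\beta)+t\}. \tag{6}
$$

**Proposition 2.** *For either sign, the error $e_\pm=C_\pm(\tilde\beta)-\mathrm{ES}_\alpha(\pm u'a)$ satisfies*

$$
\|\min(e_\pm,0)\|_2\le\frac{\Delta\lambda}{\sqrt\alpha},\qquad\|e_\pm\|_2\le\frac{\Delta\|\Gamma\|_F}{\sqrt\alpha}.
$$

*Consequently $P(\tilde\beta\in\mathrm{CS}_t)\ge1-2\alpha-2\Delta^2\lambda^2/(\alpha t^2)$ for $t>0$. If $\Delta=0$, coverage is at least $1-2\alpha$ at $t=0$.*

The two bounds have different orders. With independent treatments, $\|\Gamma\|_F$ is of order $\sqrt n$, like the standard deviation of $T$, while $\lambda$ is bounded. The critical value may therefore be inconsistent, but it is almost never materially too small. Under constant effects it equals the true expected shortfall.

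### 4.2 General case with nonlinear effects and endogenous treatment

#### Assumptions

We return to Assumption 1 and the fixed target $\bar\beta$. Define the scores $h_i(\beta)=u_i(y_i-\beta x_i)$. Write $h_i=h_i(\bar\beta)$ and $T=\sum_ih_i$, so that $ET=0$.

For each unit, choose a vector $\phi_i=\phi_i(D_i)$ of at most $K$ functions with mean zero and identity covariance. Projecting the score on this basis gives

$$
h_i-Eh_i=c_i'\phi_i+r_i,\qquad c_i=E[\phi_ih_i]. \tag{7}
$$

The observable vector $\hat c_i=\phi_ih_i$ is unbiased for $c_i$.

**Assumption 2 (Scores).** (i) $E[h_i^2\phi_i\phi_i']\preceq B^2I$ for all $i$, and $\sum_iEh_i^4\le B^2\sum_iEh_i^2$. (ii) $\operatorname{var}(\sum_ir_i)\le\Lambda_\perp\sum_iEr_i^2$ for a known $\Lambda_\perp\in[0,\Lambda]$.

Part (i) holds if $|h_i|\le B$. Part (ii) always holds with $\Lambda_\perp=\Lambda$. It holds with $\Lambda_\perp=0$ in two leading cases:

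- The exposures take finitely many values and the basis is saturated.
- Both $x_i$ and $y_i$ are linear in $z_i$, and the basis spans the centered $z_i$ and $z_i^2$.

**Remark 2.** To test a value $\beta$:

1. Compute the scores $h_i(\beta)$ and their sum $T(\beta)$.
2. Redraw the shocks and compute $T^*(\beta)=\sum_i\phi_i(D_i^*)'\phi_i(D_i)\,h_i(\beta)$.
3. Set $C_\pm(\beta)=\mathrm{ES}^*_\alpha(\pm T^*(\beta))+\big(\Lambda_\perp\sum_ih_i(\beta)^2/\alpha\big)^{1/2}$.
4. Retain $\beta$ if the inequalities in (6) hold.

If $D_i=u_i=\pm1$ and $\phi_i=u_i$, then $T^*$ has the usual randomization distribution.

#### Theory

**Proposition 3.** *Under Assumptions 1 and 2, for either sign,*

$$
\big\|\min\{C_\pm(\bar\beta)-\mathrm{ES}_\alpha(\pm T),\,0\}\big\|_2\le\frac{2\Lambda B}{\sqrt\alpha}. \tag{8}
$$

*Consequently, for every $t>0$,*

$$
P(\bar\beta\in\mathrm{CS}_t)\ge1-2\alpha-\frac{8\Lambda^2B^2}{\alpha t^2}. \tag{9}
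$$

*Let $\sigma^2=\operatorname{var}T$. If $\Lambda B/\sigma\to0$ and $T/\sigma$ converges to any continuous distribution, then $\mathrm{CS}_0$ has limiting coverage at least $1-2\alpha$.*

The bound is uniform over designs and potential outcomes, and it does not require a strong instrument.

Suppose that $B$ is bounded and $\Lambda=o(n)$. The choice $t=\Lambda^{3/4}n^{1/4}$ then gives coverage $1-2\alpha-O(\sqrt{\Lambda/n})$, and $t$ is negligible relative to the worst-case standard deviation $\sqrt{n\Lambda}$. If $B$ is known, computing $C_\pm$ at level $\alpha/2$ and taking $t=4\Lambda B/\alpha$ gives coverage at least $1-2\alpha$ in every sample.

To describe length, let $\gamma_{ij}$ be the maximal correlation between functions of $D_i$ and functions of $D_j$, and put

$$
\omega=B\Big(K\sum_{i,j}\gamma_{ij}^2\Big)^{1/2}+B(n\Lambda_\perp)^{1/2}.
$$

Let $W_2$ be the smallest $L^2$ distance between random variables with two given laws.

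**Proposition 4.** *Suppose that Assumptions 1 and 2 hold.*

*(i) $\|C_\pm(\bar\beta)\|_2\le(1+\sqrt K)B\sqrt{n\Lambda/\alpha}$.*

*(ii) The $W_2$ distance between the conditional law of $T^*(\bar\beta)$ and the law of $T$ has $L^2$ norm at most $\omega$. Also, $\|C_\pm(\bar\beta)-\mathrm{ES}_\alpha(\pm T)\|_2\le2\omega/\sqrt\alpha$.*

*(iii) Suppose also that the variables $u_ix_i$ satisfy Assumption 2(i), that $B$ and $K$ are bounded, that $\Lambda=o(n)$ and $t=O(\sqrt{n\Lambda})$, and that $|\sum_iE[u_ix_i]|/n$ is bounded away from zero. Then $\sup_{\beta\in\mathrm{CS}_t}|\beta-\bar\beta|=O_p(\sqrt{\Lambda/n})$.*

The set thus never shrinks more slowly than the worst-case rate of the estimator. When $\omega=o(\sigma)$, it uses the true expected shortfall to first order. Validity does not require $\omega$ to be small.

## 5 Extensions

### 5.1 Controls

Let $w_i$ be a nonrandom vector of controls of fixed dimension. In Remark 2, replace $y_i-\beta x_i$ by its residual from a regression on $w_i$. Let $\delta$ be the coefficient from regressing $E[y_i-\bar\beta x_i]$ on $w_i$.

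**Proposition 5.** *Suppose that Assumption 1 holds, that Assumption 2 holds for the scores $u_i(y_i-\bar\beta x_i-w_i'\delta)$, and that Assumption 2(i) holds for each coordinate of $u_iw_i$. Suppose that $B$, $K$, $\max_i|w_i|$, $\max_i\operatorname{var}(y_i-\bar\beta x_i)$ and $\|(n^{-1}\sum_iw_iw_i')^{-1}\|$ are bounded. If $t/\Lambda\to\infty$, limiting coverage is at least $1-2\alpha$.*

### 5.2 Designs with normal limits

If $T$ is known to be asymptotically normal, the same argument justifies normal critical values. Let $\hat\sigma^2$ be the conditional variance of $T^*(\bar\beta)$.

**Proposition 6.** *Under Assumptions 1 and 2 with $\Lambda_\perp=0$, $\|\min(\hat\sigma-\sigma,0)\|_2\le\Lambda B$. If in addition $\Lambda B/\sigma\to0$ and $T/\sigma\Rightarrow N(0,1)$, then $\liminf P(|T|\le\Phi^{-1}(1-\alpha)\hat\sigma)\ge1-2\alpha$.*

Normality must hold for $T$ itself. The next section shows that a normal randomization distribution is not enough.

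## 6 Sharpness of the new method

### 6.1 Critical values based on the randomization distribution

Consider the setting of Section 4.1 with $u_i=\pm1$. Let $\mathcal L_n$ be the conditional law of $n^{-1/2}u^{*\prime}(y-\bar\beta u)$. A *rule* is a map $R$ from laws to real numbers. For a fixed $\eta>0$, its one-sided test rejects $\bar\beta$ when $n^{-1/2}T>R(\mathcal L_n)+\eta$.

By Proposition 2, any rule with $R\ge\mathrm{ES}_\alpha$ has limiting size at most $\alpha$ whenever $\lambda\Delta=o(\sqrt n)$. The converse also holds.

**Proposition 7.** *Let $\mu$ be a mean-zero sub-Gaussian law, and let $R$ be upper semicontinuous at $\mu$ with respect to $W_2$. Suppose that $R(\mu)+\eta<\mathrm{ES}_p(\mu)$ for some $p\in(0,1)$. There are experiments with $u_i=\pm1$, $\lambda\le2$, and $a_i,\beta_i$ uniformly $O(\sqrt{\log n})$, in which the test rejects with probability at least $p-o(1)$.*

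Expected shortfall is continuous in its level. So if $R(\mu)<\mathrm{ES}_\alpha(\mu)$, the hypothesis holds for some $p>\alpha$ and all small $\eta$.

**Remark 3.** Expected shortfall is the smallest continuous rule that is valid in all designs. For $\mu=N(0,1)$ and $\alpha=0.025$ it equals 2.34. The value 1.96 can give a one-sided rejection rate above 6%.

### 6.2 Arbitrary procedures

A different statistic might seem to offer validity at no cost under constant effects, as studentization does in completely randomized experiments. In general it cannot.

**Proposition 8.** *Fix $\varepsilon\in(0,\alpha)$ and consider the parity design. Let $I$ be any interval that covers $\bar\beta$ with probability at least $1-2\alpha$ whenever all $|a_i|$ and $|\beta_i|$ are at most $2\sqrt m/\varepsilon$. For large $m$ there are outcomes in this class, with constant effects, for which:*

*(i) the randomization confidence set is a single point for every $g$;*

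*(ii) $I$ has length at least $(2-o(1))n^{-1/2}$ with probability at least $1-4\alpha-4\varepsilon-o(1)$.*

## 7 Applications

### 7.1 Spillover experiments

Let the coordinates of $g$ be independent, and let each enter at most $d$ exposures. Then $\Lambda\le d$ (Madiman and Barron, 2007; see Appendix A.6).

Suppose that outcomes are bounded and that exposures take a bounded number of values, with probabilities bounded away from zero. To compare exposure values 1 and 0, set

$$
u_i=\frac{\mathbb 1\{D_i=1\}}{P(D_i=1)}-\frac{\mathbb 1\{D_i=0\}}{P(D_i=0)},\qquad x_i=\mathbb 1\{D_i=1\}.
$$

Then $\bar\beta$ is the average exposure contrast of Aronow and Samii (2017). Propositions 3 and 4 give valid sets of length $O_p(\sqrt{d/n})$ whenever $d=o(n)$.

The best dependency-graph results that we know of require each unit to depend on $o(\sqrt n)$ others (Ogburn et al., 2024). Ours allow all pairs to be dependent. This happens, for example, when shocks are the points and units the lines of a projective plane, where $d\approx\sqrt n$.

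### 7.2 Covariate-balancing designs

In any two-arm experiment with treatment probabilities one half, Proposition 2 gives a confidence set for the average treatment effect. The design enters the coverage bound only through $\lambda$. For rerandomization of fair coin flips with a sign-symmetric criterion, $\lambda$ is at most the inverse of the acceptance probability. For the Gram–Schmidt walk, it is at most the inverse of the robustness parameter (Harshaw et al., 2024).

Under constant effects, the critical value is at most $(a'\Gamma a/\alpha)^{1/2}$. It therefore reflects the variance reduction achieved by balancing. The operator-norm bound $(\lambda|a|^2/\alpha)^{1/2}$ does not, and it can be larger by an unbounded factor.

### 7.3 Unrestricted responses to Gaussian exposures

Let $D_i=z_i$ be jointly Gaussian with unit variances and a correlation matrix $\Gamma$ with nonnegative entries. Let $x_i$ and $y_i$ be arbitrary functions of $z_i$, and take $\phi_i=u_i$. Then $\Lambda=\|\Gamma\|$, and we may take $\Lambda_\perp=\|\Gamma\circ\Gamma\|$, where $\circ$ is the entrywise product. With $\bar\gamma=\max_{i\ne j}\Gamma_{ij}$, Appendix A.6 shows that

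$$
\omega\le2B\sqrt{n(1+\bar\gamma\Lambda)}.
$$

Suppose that $B$ is bounded, $\Lambda\to\infty$, $\Lambda=o(n)$, $\bar\gamma\to0$, and $\sigma^2\asymp n\Lambda$. Then $\omega=o(\sigma)$, so $C_\pm(\bar\beta)$ equals the true expected shortfall up to $o_p(\sigma)$. No smoothness of the response functions is needed.

## 8 Concluding remarks

We have shown how to construct confidence sets for formula-instrument estimands under heterogeneous effects, for any formula and any known shock distribution. The shocks are resampled with the estimated residual terms held fixed, and a tail average replaces the tail quantile.

Three limitations remain. The exposure mapping must be correct. The constant in (9) comes from Chebyshev's inequality and is crude, and we have not studied small samples by simulation. Finally, expected shortfall is optimal among rules that must work in every design; a procedure tailored to one design may do better, as Proposition 6 illustrates.

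## Appendix A: Proofs

### A.1 Proof of Lemma 1

Let $Z$ attain the maximum in (4) for $X=\phi'c$, and put $v=E[Z\phi]$. Then $\mathrm{ES}_\alpha(\phi'c)=v'c$. Since $Z$ is feasible for every $X$, we have $\mathrm{ES}_\alpha(\phi'b)\ge v'b$ for all $b$. By the Cauchy–Schwarz inequality,

$$
|v|^2=E[Z\phi'v]\le\alpha^{-1/2}\|\Gamma\|^{1/2}|v|. \qquad\square
$$

### A.2 Proof of Proposition 2

We treat the plus sign; the other is symmetric. Let $\beta_0$ be the midpoint of the range of the $\beta_i$, and let $H=\operatorname{diag}(\beta_i-\beta_0)$. Then $\|H\|\le\Delta/2$. Also $|\tilde\beta-\beta_0|\le\Delta/2$, because $\tilde\beta$ is a convex average. We can write

$$
y-\tilde\beta u=a+Hu-(\tilde\beta-\beta_0)u.
$$

Lemma 1, with $\phi=u^*$ and $c=a$, holds for all $b$ simultaneously. Hence

$$
e_+\ge-|v'Hu|-\tfrac\Delta2|v'u|.
$$

Each term on the right has $L^2$ norm at most $\frac\Delta2\sqrt\lambda\,|v|\le\frac\Delta2\lambda/\sqrt\alpha$. This proves the first bound.

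By (5),

$$
\sqrt\alpha\,|e_+|\le(u'H\Gamma Hu)^{1/2}+\tfrac\Delta2(u'\Gamma u)^{1/2}.
$$

We have $E[u'\Gamma u]=\|\Gamma\|_F^2$ and $E[u'H\Gamma Hu]=\sum_{i,j}H_{ii}H_{jj}\Gamma_{ij}^2\le\Delta^2\|\Gamma\|_F^2/4$. This proves the second bound.

If $u'a>C_+(\tilde\beta)+t$, then either $u'a>\mathrm{ES}_\alpha(u'a)$ or $e_+<-t$. The first event has probability at most $\alpha$ by (5). The second has probability at most $\Delta^2\lambda^2/(\alpha t^2)$ by Markov's inequality, and it is empty if $\Delta=0$. Adding the two tails completes the proof. $\square$

### A.3 Proof of Proposition 3

Stack the unit-level vectors into $\phi$, $c$ and $\hat c$, and let $\Gamma_\phi=\operatorname{cov}(\phi)$. By (3), $\|\Gamma_\phi\|\le\Lambda$. By (7), $T=\phi'c+\sum_ir_i$, and by construction $T^*(\bar\beta)=\phi^{*\prime}\hat c$. Put $V=\sum_iEh_i^2$ and $\hat V=\sum_ih_i^2$. The case $V=0$ is trivial, so assume $V>0$.

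Since $r_i$ is a projection residual, $\sum_iEr_i^2\le V$. Assumption 2(ii) and (5) then give

$$
\mathrm{ES}_\alpha(T)\le\mathrm{ES}_\alpha(\phi'c)+\sqrt{\Lambda_\perp V/\alpha}.
$$

Apply Lemma 1 with $b=\hat c$ to obtain

$$
C_+(\bar\beta)-\mathrm{ES}_\alpha(T)\ge v'(\hat c-c)+\sqrt{\Lambda_\perp/\alpha}\,\big(\sqrt{\hat V}-\sqrt V\big). \tag{10}
$$

The variable $v'\hat c=\sum_i(v_i'\phi_i)h_i$ has mean $v'c$, and its $i$th term is a function of $D_i$. By (3) and Assumption 2(i),

$$
\operatorname{var}(v'\hat c)\le\Lambda\sum_iE[(v_i'\phi_i)^2h_i^2]\le\Lambda B^2|v|^2\le\Lambda^2B^2/\alpha. \tag{11}
$$

Next, $|\sqrt{\hat V}-\sqrt V|\le|\hat V-V|/\sqrt V$, and $\operatorname{var}\hat V\le\Lambda\sum_iEh_i^4\le\Lambda B^2V$. Since $\Lambda_\perp\le\Lambda$, the last term of (10) has $L^2$ norm at most $\Lambda B/\sqrt\alpha$. This proves (8) for the plus sign. Replacing $h_i$ by $-h_i$ gives the minus sign, and (9) follows as in Appendix A.2.

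For the last claim, fix $\kappa>0$ and let $q$ be the $1-\alpha$ quantile of $T$. Since $q\le\mathrm{ES}_\alpha(T)$, (8) gives $C_+(\bar\beta)\ge q-\kappa\sigma$ with probability tending to one. Therefore

$$
P(T>C_+(\bar\beta))\le\alpha+P(q-\kappa\sigma<T\le q)+o(1).
$$

The distribution function of $T/\sigma$ converges uniformly to a uniformly continuous limit. The upper limit of the middle term thus tends to zero with $\kappa$. The other tail is symmetric. $\square$

### A.4 Proofs of Propositions 4–6

*Proposition 4(i).* By (5), $\mathrm{ES}^*_\alpha(\pm T^*)\le\sqrt{\Lambda/\alpha}\,|\hat c|$, and Assumption 2(i) gives $E|\hat c|^2\le nKB^2$. Moreover, $V^2\le n\sum_iEh_i^4\le nB^2V$, so $V\le nB^2$. The claim follows from the triangle inequality. This argument uses only Assumption 2(i) and $\Lambda_\perp\le\Lambda$.

*Proposition 4(ii).* Couple $T^*$ with $\phi^{*\prime}c+\sum_ir_i^*$, which has the law of $T$. Given the data, their $L^2$ distance is at most

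$$
\{(\hat c-c)'\Gamma_\phi(\hat c-c)\}^{1/2}+\sqrt{\Lambda_\perp V}.
$$

The term in braces has expectation

$$
\sum_{i,j}\operatorname{tr}\{\operatorname{cov}(\phi_i,\phi_j)\operatorname{cov}(\hat c_j,\hat c_i)\}.
$$

The two matrices have rank at most $K$. Their operator norms are at most $\gamma_{ij}$ and $\gamma_{ij}B^2$, respectively. Each trace is therefore at most $KB^2\gamma_{ij}^2$, which proves the first claim. The second follows from (5) and $E\hat V\le nB^2$.

*Proposition 4(iii).* The critical values are subadditive and positively homogeneous in the vector of scores. Let $Q$ be the larger of the two critical values computed from the variables $u_ix_i$. Then $C_\pm(\beta)\le C_\pm(\bar\beta)+|\beta-\bar\beta|Q$. Since $T(\beta)=T-(\beta-\bar\beta)\sum_iu_ix_i$, every $\beta\in\mathrm{CS}_t$ satisfies

$$
|\beta-\bar\beta|\Big(\Big|\sum_iu_ix_i\Big|-Q\Big)\le|T|+\max_\pm C_\pm(\bar\beta)+t.
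$$

By (3) and part (i), the right side, $Q$, and the centered sum $\sum_i(u_ix_i-E[u_ix_i])$ are all $O_p(\sqrt{n\Lambda})=o_p(n)$. The result follows. $\square$

*Proposition 5.* Since $E[u_iw_i]=0$, the scores based on $\delta$ have a mean-zero sum, and Proposition 3 applies to them. Let $\hat\delta$ be the estimated coefficient at $\bar\beta$. By (3), $|\hat\delta-\delta|=O_p(\sqrt{\Lambda/n})$.

Using $\hat\delta$ changes the $i$th score by $u_iw_i'(\delta-\hat\delta)$. For each coordinate of $u_iw_i$, the sum over units and both critical values are $O_p(\sqrt{n\Lambda})$, by (3) and Proposition 4(i). By subadditivity, $T$ and $C_\pm$ change by $O_p(\Lambda)=o_p(t)$. Now apply (9) with slack $t/2$. $\square$

*Proposition 6.* Here $T=\phi'c$ almost surely. If $\sigma>0$, put $v=\Gamma_\phi c/\sigma$. Then $v'c=\sigma$ and $|v|^2\le\Lambda$. By the Cauchy–Schwarz inequality, $\hat\sigma=(\hat c'\Gamma_\phi\hat c)^{1/2}\ge v'\hat c$. As in (11), $\operatorname{var}(v'\hat c)\le\Lambda B^2|v|^2\le\Lambda^2B^2$. This proves the first claim. It implies $\hat\sigma/\sigma\ge1-o_p(1)$, which gives the second. $\square$

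### A.5 Proofs of Propositions 1, 7 and 8

For $\xi:G\to\mathbb R$, let $\bar\xi$ be its average and let $\hat\xi(i)=M^{-1/2}\sum_k\xi(k)\chi_i(k)$. Orthogonality of the $\chi_i$ gives

$$
M^{-1/2}\sum_{i\ne0}\hat\xi(i)\chi_i(k)=\xi(k)-\bar\xi. \tag{12}
$$

Also $\chi_i(k)\chi_i(l)=\chi_i(k\oplus l)$, and $\sum_{i\ne0}\chi_i(k)=-1$ for $k\ne0$.

Suppose that the $\xi(k)$ are independent with $Ee^{s\xi(k)}\le e^{s^2A^2/2}$ for all $s$. This holds if they have mean zero and are bounded by $A$. A union bound shows that, with probability at least $1-2^{m+1}e^{-2m}\to1$,

$$
\max_{i\in G}|\hat\xi(i)|\le2A\sqrt m,\qquad\text{and hence}\qquad|\bar\xi|\le2A\sqrt{m/M}. \tag{13}
$$

Fix $\varepsilon<\alpha'<\alpha$. Let $\nu_+$ put mass $1-\varepsilon$ on $1$ and mass $\varepsilon$ on $-(1-\varepsilon)/\varepsilon$, and let $\nu_-$ be its mirror image. Both have mean zero and first absolute moment at most 2. Their convolution $\nu$ puts mass $\varepsilon(1-\varepsilon)$ on each of $\pm1/\varepsilon$, and the rest on zero.

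*Proposition 1.* Draw all $\xi(k)\sim\nu_+$ and $\zeta(k)\sim\nu_-$ independently. Set $a_i=\hat\xi(i)$ and $\beta_i=\hat\zeta(i)$.

For each $g$, the sums $\xi(k)+\zeta(g\oplus k)$ over $k\ne g$ are independent draws from $\nu$. By Hoeffding's inequality and a union bound over $g$, the following holds with probability tending to one: for every $g$, each of the values $\pm1/\varepsilon$ occurs among these sums with frequency at most $\alpha'$. Fix a realization with this property for which both arrays satisfy (13) with $A=1/\varepsilon$.

By (12), $\bar\beta=\sqrt M(\zeta(0)-\bar\zeta)/n\to0$ and $T(\bar\beta)=\sqrt M(\xi(g)-\bar\xi)$. For $g^*\ne g$,

$$
u^{*\prime}(y-\bar\beta u)=\sqrt M\{\xi(g^*)+\zeta(g\oplus g^*)-\bar\xi-\bar\zeta\}+\bar\beta.
$$

Once $\alpha'+1/M<\alpha$, both quantiles of the randomization distribution equal $\bar\beta-\sqrt M(\bar\xi+\bar\zeta)=o(\sqrt M)$. But $|T(\bar\beta)|\ge\sqrt M(1-o(1))$ for every $g$, so the test always rejects. $\square$

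*Proposition 7.* Let $F^{-1}$ be the quantile function of $\mu$, and let $U$ be uniform on $(0,1)$. Let $m_1=\mathrm{ES}_p(\mu)$ and $m_0$ be the means of $F^{-1}(U)$ given $U>1-p$ and given $U\le1-p$. Let $\mu_1$ and $\mu_0$ be the corresponding conditional laws, centered. They are sub-Gaussian, and $pm_1+(1-p)m_0=0$.

Independently for each $k\in G$, draw $\zeta_1(k)\sim\mu_1$, $\zeta_0(k)\sim\mu_0$, and a sign $s(k)$ that is positive with probability $p$. Put $\xi(k)=m_1$ if $s(k)=1$ and $\xi(k)=m_0$ otherwise. By (13) and the law of large numbers, we can fix realizations such that:

- $\xi$, $\zeta_1$ and $\zeta_0$ satisfy (13) for a constant $A$, and $|\zeta_1(0)|\le m$;
- the fraction of positive signs tends to $p$;
- the empirical laws of $\zeta_1$ and $\zeta_0$ tend to $\mu_1$ and $\mu_0$ in $W_2$.

Let the shocks be two independent uniform elements $g_1,g_2$ of $G$. For each nonzero $i\in G$, create three units, so that $n=3(M-1)$:

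| Treatment | Baseline | Effect |
|---|---|---|
| $\chi_i(g_1)$ | $\hat\xi(i)$ | $0$ |
| $\chi_i(g_2)$ | $0$ | $(\hat\zeta_1(i)+\hat\zeta_0(i))/2$ |
| $s(g_1)\chi_i(g_2)$ | $0$ | $(\hat\zeta_1(i)-\hat\zeta_0(i))/2$ |

All treatments have mean zero. The only correlated pairs are the second and third units with the same $i$, so $\lambda\le2$. By (12), $\bar\beta=\sqrt M(\zeta_1(0)-\bar\zeta_1)/n\to0$ and $M^{-1/2}T=\xi(g_1)-\bar\xi$.

Put $j=1$ if $s(g_1^*)=s(g_1)$ and $j=0$ otherwise. Then (12) also gives

$$
M^{-1/2}u^{*\prime}(y-\bar\beta u)=\xi(g_1^*)+\zeta_j(g_2\oplus g_2^*)-\bar\xi-\bar\zeta_j-\bar\beta M^{-1/2}u^{*\prime}u.
$$

The conditional second moment of $u^{*\prime}u$ is at most $2n$. The last three terms thus vanish in conditional $L^2$, uniformly in the realized shocks.

Suppose $s(g_1)=1$. The first two terms then equal $m_1$ plus a uniformly chosen entry of $\zeta_1$ if $s(g_1^*)=1$, and $m_0$ plus a uniformly chosen entry of $\zeta_0$ otherwise. Their law tends to $\mu$ in $W_2$.

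Multiply all outcomes by $\sqrt{n/M}$. Uniformly on the event $s(g_1)=1$, we then have $\mathcal L_n\to\mu$ and $n^{-1/2}T\to m_1>R(\mu)+\eta$. By upper semicontinuity, the test eventually rejects on this event, whose probability tends to $p$. $\square$

*Proposition 8.* Again set $a_i=\hat\xi(i)$ and $\beta_i=\hat\zeta(i)$. We use three priors. Under each, all entries are independent and $\theta=\zeta(0)$ is uniform on $[-1/\varepsilon,1/\varepsilon]$.

- Under $P_\pm$, $\xi(k)\sim\nu_\pm$ for all $k$, and $\zeta(k)\sim\nu_\mp$ for $k\ne0$.
- Under $P_0$, $\xi(k)\sim\nu$ for all $k$, and $\zeta(k)=0$ for $k\ne0$. Effects are then constant.

By (13), under each prior and with probability tending to one, the outcomes lie in the stated class and $|\sqrt M\bar\beta-\theta|\le\kappa_m$, for a nonrandom sequence $\kappa_m\to0$.

Define $Y(k)=\xi(k)+\zeta(g\oplus k)$. Then $y_i=\hat Y(i)$, so the data are a function of $(g,Y)$. Under all three priors, given $g$, the values $Y(k)$ for $k\ne g$ are independent draws from $\nu$, independent of $Y(g)=\theta+\xi(g)$.

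Shifting the law of $\theta$ by $s$ changes it by at most $\varepsilon|s|/2$ in total variation. A draw from $\nu$ is a draw from $\nu_\pm$ plus an independent variable with first absolute moment at most 2. The laws of $(g,Y)$ under $P_\pm$ and $P_0$ therefore differ by at most $\varepsilon$ in total variation.

Let $\mathcal E_\pm$ be the event that $Y(g)\mp1$ lies within $\kappa_m$ of $\sqrt M\,I$. Under $P_\pm$, we have $\theta=Y(g)\mp1$ with probability $1-\varepsilon$. Coverage thus implies $P_\pm(\mathcal E_\pm)\ge1-2\alpha-\varepsilon-o(1)$. Transferring both events to $P_0$ gives

$$
P_0(\mathcal E_+\cap\mathcal E_-)\ge1-4\alpha-4\varepsilon-o(1).
$$

On this event, $I$ has length at least $(2-2\kappa_m)M^{-1/2}$.

With $P_0$-probability tending to one, the outcomes lie in the stated class and each of $\pm1/\varepsilon$ has frequency at most $\alpha'$ among the $\xi(k)$. By averaging, some realization with these properties satisfies (ii).

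For this realization and any $\beta$, both randomization quantiles equal $-\sqrt M\bar\xi-(\bar\beta-\beta)$. Meanwhile $T(\beta)=\sqrt M(\xi(g)-\bar\xi)+n(\bar\beta-\beta)$. These agree for exactly one $\beta$, which proves (i). $\square$

### A.6 Details for Section 7

For Section 7.1, expand each $\psi_i(D_i)$ into its orthogonal Hoeffding components $\psi_{i,J}$, indexed by sets $J$ of shocks. For each nonempty $J$, at most $d$ units have a nonzero component. By orthogonality and the Cauchy–Schwarz inequality,

$$
\operatorname{var}\Big(\sum_i\psi_i\Big)=\sum_{J\ne\emptyset}E\Big(\sum_i\psi_{i,J}\Big)^2\le d\sum_i\operatorname{var}\psi_i.
$$

For Section 7.3, let $b_k$ be the vector of coefficients of the $\psi_i$ on the $k$th orthonormal Hermite polynomial. Mehler's formula gives $\gamma_{ij}=\Gamma_{ij}$ and

$$
\operatorname{var}\Big(\sum_i\psi_i\Big)=\sum_{k\ge1}b_k'\Gamma^{\circ k}b_k.
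$$

The entries of $\Gamma$ lie in $[0,1]$, so $\|\Gamma^{\circ k}\|$ is nonincreasing in $k$. Hence $\Lambda=\|\Gamma\|$. The remainders $r_i$ have $b_1=0$, so $\Lambda_\perp=\|\Gamma\circ\Gamma\|$ is admissible. Finally, $\Gamma\circ\Gamma\le I+\bar\gamma\Gamma$ entrywise. This gives $\Lambda_\perp\le1+\bar\gamma\Lambda$, and $\sum_{i,j}\gamma_{ij}^2\le n\Lambda_\perp$ yields the bound on $\omega$. $\square$
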